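\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand\Afr{{\mathfrak A}}
\newcommand\Bc{{\mathcal B}}
\newcommand\Cc{{\mathcal C}}
\newcommand\Hc{{\mathcal H}}
\newcommand\Mcal{{\mathcal M}}
\newcommand\Nc{{\mathcal N}}
\newcommand\Qc{{\mathcal Q}}
\newcommand\Tc{{\mathcal T}}
\newcommand\Vc{{\mathcal V}}
\newcommand\Nats{{\mathbf N}}
\newcommand\Ints{{\mathbf Z}}
\newcommand\id{{\operatorname{id}}}
\newcommand\psih{{\hat\psi}}
\newcommand\SSt{{\operatorname{SS}}}
\newcommand\QSS{{\operatorname{QSS}}}
\newcommand\TQSS{{\operatorname{TQSS}}}

\begin{document}

\title[The de Finetti theorem for quantum symmetric states]
{A short proof of the de Finetti theorem for quantum symmetric states}
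\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dykema, K\"ostler and Williams proved that every quantum symmetric state on the universal free product $*_1^\infty A$ of a unital $C^*$-algebra comes from a free product with amalgamation over its tail algebra.
We give a short proof, with no assumption of faithfulness, traciality or separability.
If each variable is centered by subtracting its average over a finite block of indices, then alternating moments vanish exactly, because a reduced word in a free product of cyclic groups is nontrivial.
Freeness follows by letting the blocks grow.
Neither this implication nor its converse uses partitions, cumulants or the Weingarten formula.
We also derive the classification of quantum symmetric states and the description of the extreme ones.
\end{abstract}

\maketitle

\section{Introduction}

By de Finetti's theorem, an infinite sequence of random variables whose law is invariant under permutations is independent and identically distributed, conditionally on its tail.
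Hewitt and Savage~\cite{HS55} treated this as a result about symmetric measures on a product space, and St\o{}rmer~\cite{St69} proved its counterpart for symmetric states on an infinite tensor product of $C^*$-algebras.

K\"ostler and Speicher~\cite{KSp09} found that when permutations are replaced by Wang's quantum permutations~\cite{W98}, conditional independence is replaced by freeness with amalgamation.
Curran~\cite{C09} extended their theorem from random variables to homomorphisms.
Both papers assume a faithful state.
Dykema, K\"ostler and Williams~\cite{DKW} removed that assumption.
Their main theorem says that, for any unital $C^*$-algebra $A$ and any quantum symmetric state on $\Afr=*_1^\infty A$, the copies of $A$ are free over the tail algebra, in both the $C^*$- and the $W^*$-sense \cite[Theorem~6.1]{DKW}.
In its complete form, it is a bijection between quantum symmetric states and certain data $(B,D,F,\theta,\rho)$ for an amalgamated free product \cite[Theorem~7.3]{DKW}.

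The proofs of freeness known to us are combinatorial.
In~\cite{KSp09} and~\cite{DKW}, one proves a factorization property for indices that occur once, inducts on the number of blocks of a partition, and handles a crossing with a lemma about two projections.
In~\cite{C09} and~\cite{BCS12}, one integrates over the quantum permutation group and uses the asymptotics of the Weingarten function.
In~\cite{C11}, which concerns traces, one arrives at the moment-cumulant formula by a limit of sums over noncrossing partitions.
All of these papers prove the converse with operator-valued free cumulants.

In this paper, we prove the theorem of~\cite{DKW} directly from the definition of freeness.
Write $b^{(i)}$ for the $i$-th copy of a variable $b$.
Place finitely many indices $i$ in disjoint blocks $I_i\subset\Nats$ of size $m$, and put
\[
\Delta_i(b)=b^{(i)}-\frac1m\sum_{j\in I_i}b^{(j)}.
\]
There is a quantum permutation that rotates the blocks freely from one another.
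It sends $\Delta_i(b)$ to $\sum_{j\in I_i}(p_j-\frac1m)\otimes b^{(j)}$, where the coefficients $p_j-\frac1m$ are centered and those from different blocks are free.
Hence alternating products of the $\Delta_i(b)$ have expectation zero, for every $m$.
As $m\to\infty$, the block average tends to the conditional expectation of $b$ onto the tail algebra, and the identity becomes the definition of freeness.
This argument is given in \S\ref{sec:free}; the facts it needs about symmetric states are proved in \S\ref{sec:tail}.
The converse (\S\ref{sec:converse}) is a check on reduced words.

The closest earlier argument is Curran's proof of the free Ryll-Nardzewski theorem \cite[\S4]{C11}, which also tests invariance against free partitions of unity of growing size.
What we add is to subtract the block averages first, so that there are no moments to compute.
The quantum permutations we use are the familiar ones attached to free products of cyclic groups (see~\cite{Bi08}), and blocks of size two already appear in~\cite{KSp09}.
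The construction of the tail expectation is a condensed version of that in \cite[\S5]{DKW}, which goes back to~\cite{K10} and~\cite{KSp09}.
For recent work on tail expectations and extremality without faithfulness, see~\cite{DR26}.

Finally, we obtain the classification (\S\ref{sec:class}) and the extreme points (\S\ref{sec:ext}).
There we follow the plan of~\cite{DKW}, but an elementary norm estimate (\S\ref{sec:amalg}) replaces the ergodic theorem of Abadie and Dykema~\cite{AD09}.
No result of~\cite{DKW} is assumed.
Beyond basic operator algebra theory, we quote only the existence and uniqueness of reduced amalgamated free products, and this is not needed for Theorem~\ref{thm:free}.

\section{Notation and definitions}
\label{sec:prelim}

All algebras, subalgebras and homomorphisms are unital.
Fix a $C^*$-algebra $A$, and let $\lambda_i:A\to\Afr=*_1^\infty A$ be the embeddings into the universal free product.

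A {\em magic unitary} is a $k\times k$ matrix $u=(u_{ij})$ of projections in a $C^*$-algebra $C$, each of whose rows and columns sums to $1$.
Distinct entries of a row or of a column are then orthogonal.
Wang's algebra $A_s(k)$ is generated by the entries of the universal such matrix.
We set $u_{ij}=\delta_{ij}1$ if $i>k$ or $j>k$; the larger square matrices so obtained are again magic unitaries.
There is a $*$-homomorphism
\[
\gamma_u:\Afr\to C\otimes\Afr,\qquad \gamma_u(\lambda_i(a))=\sum_ju_{ij}\otimes\lambda_j(a).
\]

\begin{defi}
A state $\psi$ on $\Afr$ is {\em quantum symmetric} if
\[
(\id\otimes\psi)(\gamma_u(x))=\psi(x)1\qquad(x\in\Afr)
\]
for all magic unitaries $u$.
It is {\em symmetric} if this holds for all permutation matrices.
We write $\QSS(A)\subseteq\SSt(A)$ for these two sets of states, and $\TQSS(A)$ for the set of traces in $\QSS(A)$.
\end{defi}

Let $G:Y\to D$ be a conditional expectation of $C^*$-algebras, and let $B_i\subseteq Y$ be subalgebras.
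A {\em reduced word} is a product $x_1\cdots x_n$, where $n\ge1$, $x_r\in B_{i_r}\cap\ker G$ and $i_r\ne i_{r+1}$.
Subalgebras $B_i\supseteq D$ are {\em free} with respect to $G$ if $G$ vanishes on all reduced words.

\begin{remark}\label{rem:span}
If $Z\subseteq D$ is a subalgebra with $G(B_i)\subseteq Z\subseteq B_i$ for all $i$, then the algebra generated by the $B_i$ is spanned by $Z$ and the reduced words.
This is the usual induction on the length of a product: merge neighboring letters with the same index, split each letter as $(x-G(x))+G(x)$, and absorb factors from $Z$ into a neighbor.
\end{remark}

A conditional expectation $F:B\to D$ has {\em faithful GNS representation} if $x=0$ whenever $F(zxy)=0$ for all $y,z\in B$.
For such an $F$, Voiculescu~\cite{V85} (see also \cite[\S4.7]{BO08}) constructed the {\em reduced amalgamated free product}
\[
(Y,G)=(*_D)_{i=1}^\infty(B,F).
\]
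It is determined up to isomorphism by the following properties.
The map $G:Y\to D$ is a conditional expectation with faithful GNS representation.
There are embeddings $b\mapsto b^{(i)}$ of $B$ in $Y$ that fix $D$ pointwise and satisfy $G(b^{(i)})=F(b)$.
Their images $B_i$ are free with respect to $G$ and generate $Y$.

\section{From freeness to quantum symmetry}
\label{sec:converse}

\begin{prop}\label{prop:converse}
Let $G:Y\to D$ be a conditional expectation and let $B\supseteq D$ be a $*$-algebra.
Suppose $b\mapsto b^{(i)}$ $(i\in\Nats)$ are $*$-homomorphisms $B\to Y$ that fix $D$ pointwise and have free images, and that $G(b^{(i)})$ is independent of $i$.
Given a $*$-homomorphism $\theta:A\to B$, define $\Theta:\Afr\to Y$ by $\Theta(\lambda_i(a))=\theta(a)^{(i)}$.
Then $\rho\circ G\circ\Theta$ is quantum symmetric for every state $\rho$ of $D$.
\end{prop}

\begin{proof}
Let $u$ be a magic unitary.
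Each map $b\mapsto\tilde b^{(i)}=\sum_ju_{ij}\otimes b^{(j)}$ is a homomorphism sending $d\in D$ to $1\otimes d$.
It suffices to show
\begin{equation}\label{eq:Ginv}
(\id\otimes G)\big(\tilde b_1^{(i_1)}\cdots\tilde b_n^{(i_n)}\big)=1\otimes G\big(b_1^{(i_1)}\cdots b_n^{(i_n)}\big).
\end{equation}
The operations of Remark~\ref{rem:span} can be performed on both sides at once, and the identity is clear for a single letter from $D$.
So we may assume that the word on the right is reduced.
Then the right side is zero, and the left side is
\[
\sum_{j_1,\ldots,j_n}u_{i_1j_1}\cdots u_{i_nj_n}\otimes G\big(b_1^{(j_1)}\cdots b_n^{(j_n)}\big).
\]
If $j_r=j_{r+1}$ for some $r$, the first tensor factor vanishes because $i_r\ne i_{r+1}$.
Otherwise the second vanishes by freeness.
\end{proof}

Taking for $B$ the algebraic free product of $A$ and $D$, we see that the proposition covers every sequence of $*$-homomorphisms $A\to Y$ that is free and identically distributed over $D$.
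As in~\cite{KSp09} and~\cite{C09}, identical distribution refers to moments with coefficients from $D$ inserted.
The hypothesis of \cite[Proposition~3.1]{DKW} must also be read in this way, since such coefficients already occur in $G(x_1x_2x_1)=G(x_1G(x_2)x_1)$ for free $x_1,x_2$.

\section{Averages in an amalgamated free product}
\label{sec:amalg}

The results of this section are not used until \S\ref{sec:class}.
Let $(Y,G)=(*_D)_1^\infty(B,F)$.
The following estimate is well known, and its proof is the averaging argument of Powers~\cite{P75}.

\begin{lemma}\label{lem:norm}
If $b\in B$ and $F(b)=0$, then $\|\sum_{i=1}^mb^{(i)}\|\le2\sqrt m\,\|b\|$.
Consequently, $\frac1m\sum_{i=1}^mb^{(i)}\to F(b)$ in norm for every $b\in B$.
\end{lemma}

\begin{proof}
The GNS representations of the states $\rho\circ G$, for $\rho$ a state of $D$, have faithful direct sum, so we may work in one of them.
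Let $P_i$ project onto the closed span of the reduced words with first index $i$.
By freeness, these subspaces are orthogonal to one another and to the image of $D$.
By Remark~\ref{rem:span}, together with that image they span a dense subspace.
Thus $b^{(i)}$ maps the range of $1-P_i$ into the range of $P_i$, and
\[
\sum_{i=1}^mb^{(i)}=S+T,\qquad S=\sum_{i=1}^mb^{(i)}P_i,\quad T=\sum_{i=1}^mP_ib^{(i)}(1-P_i).
\]
Orthogonality of the $P_i$ gives $\|SS^*\|\le m\|b\|^2$ and $\|T^*T\|\le m\|b\|^2$.
\end{proof}

Fix a $*$-homomorphism $\theta:A\to B$, and let $\Theta$ be as in Proposition~\ref{prop:converse}.
Call a $C^*$-subalgebra $Z\subseteq D$ {\em stable} if $F$ maps $C^*(Z\cup\theta(A))$ into $Z$.

\begin{lemma}\label{lem:stable}
The algebra $D\cap\Theta(\Afr)$ is stable.
If $Z$ is any stable subalgebra, then $G$ maps $C^*(Z\cup\Theta(\Afr))$ into $Z$.
\end{lemma}

\begin{proof}
If $b$ lies in the $C^*$-algebra generated by $D\cap\Theta(\Afr)$ and $\theta(A)$, then every $b^{(i)}$ lies in $\Theta(\Afr)$.
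By Lemma~\ref{lem:norm}, so does $F(b)$.
The second assertion follows from freeness and Remark~\ref{rem:span}, applied to the copies of $C^*(Z\cup\theta(A))$.
\end{proof}

\section{The tail algebra of a symmetric state}
\label{sec:tail}

Let $\psi$ be a symmetric state, with GNS triple $(\pi,\Hc,\xi)$.
Put $\pi_i=\pi\circ\lambda_i$, $\Mcal_\psi=\pi(\Afr)''$ and $\psih=\langle\,\cdot\,\xi,\xi\rangle$.
The {\em tail algebra} is
\[
\Tc_\psi=\bigcap_{n\ge1}W^*\Big(\bigcup_{i>n}\pi_i(A)\Big).
\]

\subsection{The conditional expectation}

Let $\Qc=C^*(\Tc_\psi\cup\pi(\Afr))$.
The letters $I$ and $J$ will denote finite subsets of $\Nats$, and we set
\[
\Qc_I=C^*\Big(\Tc_\psi\cup\bigcup_{i\in I}\pi_i(A)\Big),\qquad\Bc_i=\Qc_{\{i\}}.
\]
The union of the $\Qc_I$ is dense in $\Qc$, and the union of the $\Qc_I\xi$ is dense in $\Hc$.

By symmetry, each finite permutation $\sigma$ of $\Nats$ is implemented by a unitary on $\Hc$ fixing $\xi$.
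Let $\beta_\sigma$ be conjugation by this unitary, so that $\beta_\sigma\circ\pi_i=\pi_{\sigma(i)}$.
Since $\sigma$ fixes all large $i$, the map $\beta_\sigma$ fixes $\Tc_\psi$ pointwise.
Hence its restriction to $\Qc_I$ depends only on $\sigma|_I$.
We may therefore define isomorphisms $\Bc_1\to\Bc_i$ by
\[
b\mapsto b^{(i)}=\beta_\sigma(b),\qquad\text{where }\sigma(1)=i.
\]
Likewise, there is an isometric $*$-endomorphism $\alpha$ of $\Qc$, the shift, that agrees on $\Qc_I$ with $\beta_\sigma$ whenever $\sigma(i)=i+1$ for all $i\in I$.

\begin{prop}\label{prop:F}
The weak operator limit $F_\psi(x)=\lim_n\alpha^n(x)$ exists for all $x\in\Qc$.
It defines a $\psih$-preserving conditional expectation onto $\Tc_\psi$, with $F_\psi\circ\beta_\sigma=F_\psi$ for all $\sigma$, and
\begin{equation}\label{eq:disjoint}
\psih(z^*F_\psi(x)y)=\psih(z^*xy)\qquad(x\in\Qc_I,\ y,z\in\Qc_J,\ I\cap J=\emptyset).
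\end{equation}
\end{prop}

\begin{proof}
Let $x\in\Qc_I$ and $y,z\in\Qc_J$, with $I$ and $J$ arbitrary.
The number $\psih(z^*\beta_\tau(x)y)$ is the same for all $\tau$ with $\tau(I)\cap J=\emptyset$, since any two such $\tau$ differ on $I$ by a permutation fixing $J$ pointwise.
For large $n$, both $\alpha^n(x)$ and $\alpha^n(\beta_\sigma(x))$ have the form $\beta_\tau(x)$ for such a $\tau$.
By density and boundedness, the limit exists on $\Qc$, is unchanged by $\beta_\sigma$, and satisfies~\eqref{eq:disjoint}.
Each $\alpha^n$ is a $\psih$-preserving $*$-homomorphism that fixes $\Tc_\psi$ pointwise and has range in $W^*(\bigcup_{i>n}\pi_i(A))$.
So the limit is a $\psih$-preserving conditional expectation onto $\Tc_\psi$.
\end{proof}

\begin{lemma}\label{lem:lln}
Let $b\in\Bc_1$ with $F_\psi(b)=0$.
Then $\frac1{|I|}\sum_{j\in I}b^{(j)}\to0$ strongly as $|I|\to\infty$.
\end{lemma}

\begin{proof}
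Let $y\in\Qc_J$.
For distinct $i,j\notin J$, equation~\eqref{eq:disjoint} gives $\psih((b^{(i)}y)^*b^{(j)}y)=0$.
So the vectors $b^{(j)}y\xi$ are bounded and, apart from finitely many, pairwise orthogonal.
Their averages therefore tend to zero.
This suffices, since the averages of the $b^{(j)}$ are uniformly bounded.
\end{proof}

\subsection{The normal extension}

The map $F_\psi$ need not extend normally to $\Mcal_\psi$, so the $W^*$-version of the theorem is stated in another representation.
Let $F_\psi=S^*\kappa(\cdot)S$ be the minimal Stinespring dilation of $F_\psi:\Qc\to B(\Hc)$, and put
\[
\Nc_\psi=\kappa(\Qc)'',\qquad\Cc_i=\kappa(\Bc_i)''.
\]
The dilation space is $L^2(\Qc,F_\psi)\otimes_{\Tc_\psi}\Hc$, so these are the algebras considered in~\cite{DKW}.

The restriction of $\kappa$ to $\Tc_\psi$ is injective, since $S^*\kappa(t)S=t$.
It is also normal.
Indeed, for $v,w,y,z\in\Qc_J$ and $n>\max J$, Proposition~\ref{prop:F} gives
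\[
\langle\kappa(t)\kappa(y)Sv\xi,\kappa(z)Sw\xi\rangle=\psih\big(w^*F_\psi(z^*ty)v\big)=\psih\big(w^*\alpha^n(z)^*\,t\,\alpha^n(y)v\big).
\]
This is normal in $t\in\Tc_\psi$, and the vectors $\kappa(y)Sv\xi$ span a dense subspace.
Thus $E_\psi(x)=\kappa(S^*xS)$ defines a normal conditional expectation from $\Nc_\psi$ onto $\kappa(\Tc_\psi)\cong\Tc_\psi$, with $E_\psi\circ\kappa=\kappa\circ F_\psi$.

\subsection{The tail $C^*$-algebra}

The {\em tail $C^*$-algebra} $D_\psi$ is the smallest $C^*$-subalgebra $Z\subseteq\Tc_\psi$ such that $F_\psi$ maps $C^*(Z\cup\pi(\Afr))$ into $Z$.
It contains $F_\psi(\pi(\Afr))$.
The next proof adapts that of \cite[Proposition~4.2]{DKW}.
It applies to all symmetric states, and so also answers \cite[Question~5.3.5]{DKW}.

\begin{lemma}\label{lem:dense}
$D_\psi''=\Tc_\psi$.
\end{lemma}

\begin{proof}
Let $t\in\Tc_\psi$, and take finitely many vectors from some $\Qc_J\xi$.
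By Kaplansky's theorem, $t$ can be approximated on these vectors by an element $x$ of the $*$-algebra generated by $\bigcup_{i\notin J}\pi_i(A)$, with $\|x\|\le\|t\|$.
By~\eqref{eq:disjoint}, the element $F_\psi(x)\in D_\psi$ has the same matrix coefficients as $x$ on these vectors.
Since $\|F_\psi(x)\|\le\|t\|$, it follows that $t$ is in the weak closure of $D_\psi$.
\end{proof}

\section{From quantum symmetry to freeness}
\label{sec:free}

We keep the notation of \S\ref{sec:tail}.
The following is \cite[Theorem~6.1]{DKW}, together with its converse.

\begin{thm}\label{thm:free}
For a symmetric state $\psi$ on $\Afr$, the following are equivalent:
\begin{enumerate}[(i)]
\item $\psi$ is quantum symmetric;
\item the $C^*$-algebras $\Bc_i$ $(i\in\Nats)$ are free with respect to $F_\psi$;
\item the von Neumann algebras $\Cc_i$ $(i\in\Nats)$ are free with respect to $E_\psi$.
\end{enumerate}
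\end{thm}

The proof rests on one identity.

\begin{lemma}\label{lem:key}
Let $\psi$ be quantum symmetric.
Let $i_1,\ldots,i_n\in\Nats\setminus J$ satisfy $i_r\ne i_{r+1}$, and put $K=\{i_1,\ldots,i_n\}$.
Choose pairwise disjoint $m$-element sets $I_i\subset\Nats\setminus J$ $(i\in K)$ with $i\in I_i$, and put
\[
\Delta_i(b)=b^{(i)}-\frac1m\sum_{j\in I_i}b^{(j)}.
\]
Then for all $b_1,\ldots,b_n\in\Bc_1$ and $y,z\in\Qc_J$,
\begin{equation}\label{eq:key}
\psih\big(z^*\Delta_{i_1}(b_1)\cdots\Delta_{i_n}(b_n)y\big)=0.
\end{equation}
\end{lemma}

\begin{proof}
Let the group $\Gamma=*_{i\in K}\,\Ints/m\Ints$ act on $\ell^2(\Gamma)$ by left translation, and let $\Omega$ be the basis vector at the identity.
Label the $m$ minimal projections in the group algebra of the $i$-th factor as $p_j$, $j\in I_i$.
Each $p_j-\frac1m$ is a linear combination of nontrivial elements of that factor, so
\begin{equation}\label{eq:p}
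\big\langle(p_{j_1}-\tfrac1m)\cdots(p_{j_n}-\tfrac1m)\Omega,\Omega\big\rangle=0\qquad(j_r\in I_{i_r}).
\end{equation}
Define a block diagonal magic unitary $u$ as follows.
On $I_i\times I_i$, row $i$ is $(p_j)_{j\in I_i}$ and the other rows are its cyclic shifts.
Outside these blocks, $u$ is the identity matrix.

Let $\tilde\pi=(\id\otimes\pi)\circ\gamma_u$.
By quantum symmetry, the vector state of $\Omega\otimes\xi$ in this representation is $\psi$.
Hence there is an isometry $W:\Hc\to\ell^2(\Gamma)\otimes\Hc$ with
\[
W\xi=\Omega\otimes\xi,\qquad W\pi(x)=\tilde\pi(x)W\quad(x\in\Afr).
\]
The operators $x$ on $\Hc$ satisfying $Wx=(1\otimes x)W$ form an ultraweakly closed algebra.
It contains $\pi_j(A)$ for every $j$ outside the blocks, and so it contains $\Tc_\psi$ and $\Qc_J$.
Therefore
\begin{equation}\label{eq:W}
Wb^{(l)}=\Big(\sum_ju_{lj}\otimes b^{(j)}\Big)W\qquad(l\in\Nats)
\end{equation}
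holds for $b\in\Tc_\psi$ as well as for $b\in\pi_1(A)$.
Since $b^{(l)}$ and the sum in parentheses are $*$-homomorphisms in $b$, it holds for all $b\in\Bc_1$.

Take~\eqref{eq:W} with $l=i\in K$, and subtract its average over $l\in I_i$.
As the columns of $u$ sum to $1$, we get
\[
W\Delta_i(b)=\Big(\sum_{j\in I_i}(p_j-\tfrac1m)\otimes b^{(j)}\Big)W.
\]
Now $W$ is isometric, $Wy\xi=\Omega\otimes y\xi$ and $Wz\xi=\Omega\otimes z\xi$.
So the left side of~\eqref{eq:key} equals
\[
\sum_{j_1\in I_{i_1},\ldots,j_n\in I_{i_n}}\big\langle(p_{j_1}-\tfrac1m)\cdots(p_{j_n}-\tfrac1m)\Omega,\Omega\big\rangle\;
\psih\big(z^*b_1^{(j_1)}\cdots b_n^{(j_n)}y\big),
\]
and every term is zero by~\eqref{eq:p}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
Assume (i), and let $w=b_1^{(i_1)}\cdots b_n^{(i_n)}$ be a reduced word.
To prove $F_\psi(w)=0$, we must show $\psih(z^*F_\psi(w)y)=0$ for every $J$ and all $y,z\in\Qc_J$.
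Since $F_\psi\circ\beta_\sigma=F_\psi$, we may assume that no $i_r$ lies in $J$.
For each $m$, choose blocks as in Lemma~\ref{lem:key}.
The operators $\Delta_{i_r}(b_r)$ are uniformly bounded, and by Lemma~\ref{lem:lln} they converge strongly to $b_r^{(i_r)}$ as $m\to\infty$.
Thus~\eqref{eq:disjoint} and~\eqref{eq:key} give
\[
\psih(z^*F_\psi(w)y)=\psih(z^*wy)=\lim_{m\to\infty}\psih\big(z^*\Delta_{i_1}(b_1)\cdots\Delta_{i_n}(b_n)y\big)=0.
\]
This proves (ii).
Conversely, (ii) implies (i) by Proposition~\ref{prop:converse}, applied with $G=F_\psi$, $B=\Bc_1$, $\theta=\pi_1$ and $\rho=\psih|_{\Tc_\psi}$.

Finally, for indices with $i_r\ne i_{r+1}$, consider
\[
E_\psi\big((x_1-E_\psi(x_1))\cdots(x_n-E_\psi(x_n))\big).
\]
Condition (ii) says that this vanishes for $x_r\in\kappa(\Bc_{i_r})$, and (iii) says that it vanishes for $x_r\in\Cc_{i_r}$.
The expression is ultraweakly continuous in each variable separately, so these are equivalent.
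\end{proof}

\section{Classification of quantum symmetric states}
\label{sec:class}

The next definition and theorem are \cite[Definition~7.1 and Theorem~7.3]{DKW}.

\begin{defi}\label{def:V}
Let $\Vc(A)$ be the set of isomorphism classes of quintuples $V=(B,D,F,\theta,\rho)$ with these properties:
\begin{enumerate}[(a)]
\item $F:B\to D$ is a conditional expectation of $C^*$-algebras with faithful GNS representation;
\item $\theta:A\to B$ is a $*$-homomorphism and $B=C^*(D\cup\theta(A))$;
\item no proper $C^*$-subalgebra of $D$ is stable;
\item $\rho$ is a state of $D$ and, with $(Y,G)=(*_D)_1^\infty(B,F)$, the GNS representation $\varpi$ of $\rho\circ G$ is faithful on $D$.
\end{enumerate}
\end{defi}

\begin{thm}\label{thm:class}
The map $V\mapsto\psi=\rho\circ G\circ\Theta$ is a bijection from $\Vc(A)$ onto $\QSS(A)$.
Moreover, $\varpi$ is faithful on $Y$, and $\varpi\circ\Theta$ is the GNS representation of $\psi$.
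When $Y$ is identified with $\varpi(Y)$, we have
\begin{gather*}
Y=\pi(\Afr),\qquad Y''=\Mcal_\psi,\qquad G=F_\psi|_Y,\\
D=D_\psi,\qquad D''=\Tc_\psi,\qquad B_i=C^*(D_\psi\cup\pi_i(A)).
\end{gather*}
In particular, for every quantum symmetric state, $\pi(\Afr)$ contains $D_\psi$ and is a reduced free product with amalgamation over $D_\psi$.
\end{thm}

\begin{proof}
Let $V\in\Vc(A)$.
The state $\psi$ is quantum symmetric by Proposition~\ref{prop:converse}.
Lemma~\ref{lem:stable} and (c) give $D\subseteq\Theta(\Afr)$, so $\Theta$ is onto by (b).
Hence we may take $\pi=\varpi\circ\Theta$.

We claim that
\begin{equation}\label{eq:FG}
F_\psi\circ\varpi=\varpi\circ G.
\end{equation}
Let $x,y,z$ be products of elements $\theta(a)^{(i)}$, and obtain $x_n$ from $x$ by adding $n$ to every index.
Then $G(x_n)=G(x)$, by~\eqref{eq:Ginv} for a permutation matrix.
For large $n$, Remark~\ref{rem:span} writes $x_n-G(x)$ as a sum of reduced words whose indices do not occur in $y$ or $z$.
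Expanding $y$ and $z$ in the same way and using freeness, we get $G(z^*x_ny)=G(z^*G(x)y)$.
Since $\varpi(x_n)=\alpha^n(\varpi(x))$, applying $\rho$ proves~\eqref{eq:FG}.

If $\varpi(x)=0$, then~\eqref{eq:FG} gives $\varpi(G(zxy))=0$ for all $y,z\in Y$.
By (d), $G(zxy)=0$, and so $x=0$.
Thus we may identify $Y$ with $\pi(\Afr)$, and then $G=F_\psi|_Y$.
The algebra $D=F_\psi(\pi(\Afr))$ is contained in $D_\psi$ and has the property defining $D_\psi$, so $D=D_\psi$.
Lemma~\ref{lem:dense} and (b) give the remaining identifications.
Hence $V$ is isomorphic to the quintuple given by
\begin{equation}\label{eq:Vpsi}
B=C^*(D_\psi\cup\pi_1(A)),\quad D=D_\psi,\quad F=F_\psi|_B,\quad\theta=\pi_1,\quad\rho=\psih|_D.
\end{equation}
This proves injectivity.

For surjectivity, let $\psi\in\QSS(A)$ and define $V$ by~\eqref{eq:Vpsi}, so that (b) holds.
Put $Y=C^*(D\cup\pi(\Afr))$ and $G=F_\psi|_Y$, a conditional expectation onto $D$.
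The GNS representation of $\rho\circ G=\psih|_Y$ is the inclusion $Y\subseteq B(\Hc)$.
As this is faithful, $G$ has faithful GNS representation.
The copies $B_i=\{b^{(i)}\mid b\in B\}$ generate $Y$, and they are free by Theorem~\ref{thm:free}.

To check (a), suppose $b\in B$ and $F(c'bc)=0$ for all $c,c'\in B$.
By Remark~\ref{rem:span}, $Y$ is densely spanned by the elements $cw$, where $c\in B=B_1$ and $w$ is either $1$ or a reduced word whose first index is not $1$.
For two such elements $y$ and $z$, the product $z^*by$ is a reduced word, so $\langle by\xi,z\xi\rangle=0$.
Hence $b=0$.

It follows that $(Y,G)=(*_D)_1^\infty(B,F)$, with $\Theta=\pi$, and that (d) holds.
Condition (c) follows from the second assertion of Lemma~\ref{lem:stable} and the minimality of $D_\psi$.
So $V\in\Vc(A)$ and $\psi=\rho\circ G\circ\Theta$.
\end{proof}

\section{Extreme points}
\label{sec:ext}

We end by deducing \cite[Theorems~8.1 and~8.2]{DKW}.
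Let $\psi\in\QSS(A)$ correspond to $(B,D,F,\theta,\rho)$, and make the identifications of Theorem~\ref{thm:class}.

\begin{thm}\label{thm:ext}
The following are equivalent:
\begin{enumerate}[(i)]
\item $\rho$ is pure;
\item $\psi$ is extreme in $\SSt(A)$;
\item $\psi$ is extreme in $\QSS(A)$.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition~\ref{prop:converse}, $\Phi(\rho')=\rho'\circ G\circ\pi$ defines an affine map from the state space of $D$ into $\QSS(A)$.
It sends $\rho$ to $\psi$, and it is injective because $G(\pi(\Afr))=D$.

Let $\psi'\le2\psi$ be a symmetric state.
Being dominated by a multiple of $\psi$, it has the form $\chi\circ\pi$ for a vector state $\chi$ on $\Mcal_\psi$.
Symmetry gives $\chi\circ\alpha^n\circ\pi=\psi'$, and letting $n\to\infty$ yields $\psi'=\Phi(\chi|_D)$.
So $\Phi$ carries the decompositions $\rho=\frac12(\rho_1+\rho_2)$ into states bijectively onto the decompositions $\psi=\frac12(\psi_1+\psi_2)$ in $\SSt(A)$, and all of the latter lie in $\QSS(A)$.
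\end{proof}

If $\psi$ is a trace, then $\psih$ is a faithful normal trace on $\Mcal_\psi$.
The trace-preserving conditional expectation $E:\Mcal_\psi\to\Tc_\psi$ extends $F_\psi$, because $\psih(tF_\psi(x))=\psih(tx)$ for all $t\in\Tc_\psi$ and $x\in\Qc$.

\begin{thm}
Let $\psi\in\TQSS(A)$, and let $R$ be the set of normal states $\tau$ of $\Tc_\psi$ for which $\tau\circ E$ is tracial on $B''$.
Then $\psi$ is extreme in $\TQSS(A)$ if and only if $\psih|_{\Tc_\psi}$ is extreme in $R$.
\end{thm}

\begin{proof}
The affine map $\tau\mapsto\Phi(\tau|_D)$ is injective on $R$, since $D''=\Tc_\psi$.
To see that its values are traces, it suffices to check $\tau(G(bw))=\tau(G(wb))$ when $b\in B_i$ and $w$ is a reduced word or an element of $D$.
If $w\in B_i$, this holds by the definition of $R$.
Otherwise $bw$ and $wb$ are sums of reduced words, and both sides vanish.

If the state $\psi'\le2\psi$ in the previous proof is a trace, then by normality $\chi$ is a trace on $\Mcal_\psi$ and $\chi=\chi\circ E$.
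So $\chi|_{\Tc_\psi}\in R$.
Thus the decompositions of $\psih|_{\Tc_\psi}$ in $R$ correspond bijectively to those of $\psi$ in $\TQSS(A)$.
\end{proof}

\end{document}
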